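# Ferrodark soliton collisions in two solvable limits: Type conversion, pair lifetime, and the origin of spin-mass separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive collision laws for ferrodark solitons (FDSs) from the spin-1 Gross-Pitaevskii equations at $g_s/g_n=-1/2$ and prove that they become exact at low velocity or weak quadratic Zeeman energy. For weak Zeeman energy, a type-I pair arriving at any fixed fraction of the speed limit escapes annihilation. It converts to type II, turns around, and converts back. At any Zeeman energy in the easy-plane phase, a slow type-II pair reflects, and the flight time of a weakly bound type-I pair diverges with exponent exactly $1/2$ in its binding energy. A slow mixed pair follows a geodesic of an indefinite mass matrix, which we obtain explicitly. Its reduced mass is positive at every separation, so the density dips must cross while the magnetic kinks rebound. This explains spin-mass separation and gives a shift of the collision center toward the type-I side without any energy loss. A slightly weaker spin interaction produces a threshold velocity below which the dips also reflect.

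## I. Introduction

The outcome of a kink collision in a nonintegrable field theory can rarely be derived from the field equation. Capture and escape in the $\phi^4$ model are understood mainly through simulations and reduced models [1]. Controlled results are available for distant kinks [2,3] and for slow motion along a family of static solutions [4,5].

FDSs are magnetic kinks in the easy-plane phase of a ferromagnetic spin-1 condensate [6–8]. Those of type I have positive inertial mass and those of type II have negative inertial mass. Bai, Biguo, and Yu [9] simulated their collisions. Their type-I pairs always annihilated on impact and were reproduced above a critical velocity $V_c$, near which the pair lifetime diverged with fitted exponent $0.4967$. Type-II pairs reflected. In mixed pairs the magnetic kinks reflected while the density dips crossed. They left the reason for this crossing open, and remarked that type transitions may occur at very small Zeeman energy. Later studies [10,11] treat other spinor solitons numerically. In particular, Ref. [11] finds a change of core type in polar-phase collisions and interprets it by an energy balance. We know of no derivation of the FDS collision laws.

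In this work we prove such laws for all three pairings, with the radiation field controlled. Theorem 1 shows that type-I annihilation disappears at weak Zeeman energy. Theorem 2 gives the lifetime law and the reflection of slow type-II pairs. Theorem 3 follows a mixed pair through complete overlap and answers the question left open in Ref. [9]. The proofs adapt the compactness method for constrained motion [5,12] and the energy expansion used for scalar black solitons [13].

## II. The system and single FDSs

The Hamiltonian density is

$$\mathcal H=\frac{\hbar^2}{2M}|\partial_x\psi|^2+\frac{g_n}{2}(\psi^\dagger\psi)^2+\frac{g_s}{2}|\psi^\dagger\mathbf S\psi|^2+q_Z\psi^\dagger S_z^2\psi .$$

We set $\hbar=M=g_nn_b=1$ and measure densities in units of the background density $n_b$. Let $q=q_Z/(-2g_sn_b)\in(0,1)$, which is $\tilde q$ in Ref. [9], and define

$$\gamma=\frac{g_s}{g_n}+\frac12,\qquad a=\sqrt{\frac{1-q}{2}},\qquad b=\sqrt{\frac{1+q}{2}} .$$

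We take $\gamma=0$ except in the discussion of mixed pairs.

The FDSs lie in the invariant sector $\psi_{+1}=\psi_{-1}$. There we write $\psi=(u,v)=(\sqrt2\psi_{\pm1},\psi_0)$, and $S_x$ exchanges $u$ and $v$. The density is $n=|u|^2+|v|^2$ and the magnetization is $F=2\,\mathrm{Re}(u^*v)$. Put $N_1=|u|^2-a^2$, $N_2=|v|^2-b^2$ and $W=\mathrm{Im}(u^*v)$. The conserved grand-canonical energy is

$$E=\int\Big[\tfrac12|\psi'|^2+\tfrac12(N_1^2+N_2^2)+W^2+2\gamma(N_1N_2-W^2)\Big]dx, \tag{1}$$

where a prime means $\partial_x$. The Gross-Pitaevskii equations (GPEs) are

$$\begin{aligned} iu_t&=-\tfrac12u''+(N_1+2\gamma N_2)u-i(1-2\gamma)Wv,\\ iv_t&=-\tfrac12v''+(N_2+2\gamma N_1)v+i(1-2\gamma)Wu .\end{aligned} \tag{2}$$

The exact FDSs of Ref. [7] can be labeled by one angle $\theta$:

$$\psi=e^{-i\theta S_x/2}\big(k\tanh k(x-Vt)+iV,\ \kappa\big),$$

$$\kappa=\sqrt{\frac{1+q\cos\theta}{2}},\qquad k=\frac{ab}{\kappa},\qquad V=\frac{q\sin\theta}{2\kappa}. \tag{3}$$

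They satisfy $k^2+\kappa^2+V^2=1$ and have energy $4k^3/3$. Type I has $k<\kappa$ and type II has $k>\kappa$. The branches meet at the speed limit $c_{\rm FDS}$, which is $q/\sqrt2$ to leading order in $q$. The static solitons, $\theta=0$ and $\theta=\pi$, have inertial masses

$$M_{\rm I}=4a^3/q,\qquad M_{\rm II}=-4b^3/q .$$

We measure the distance from $\psi$ to a profile $\phi=(u_0,v_0)$ with a core at $x_0$ by

$$d^2=\|\psi'-\phi'\|^2+|\psi-\phi|^2(x_0)+\big\||u|^2-|u_0|^2\big\|^2+\big\||v|^2-|v_0|^2\big\|^2+2\|W[\psi]-W[\phi]\|^2,$$

where $\|\cdot\|$ is the $L^2$ norm. Each collision below has kinetic energy of order $\varepsilon^2$. We say that $\psi$ *follows* a time-dependent profile if $d=o(\varepsilon)$ uniformly in time, after adjusting a global phase. The radiation energy is then $o(\varepsilon^2)$, and $n$ and $F$ approach those of the profile uniformly in $x$.

## III. Type-I pairs: reflection by type conversion and the lifetime law

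A mirror-symmetric pair with cores at $\pm X$ and velocities $\pm V(\theta)$ is described by

$$\phi_{X,\theta}=e^{-i\theta S_x/2}(U+iV,\ \kappa),\qquad U=k\,[1+\tanh k(x-X)-\tanh k(x+X)]. \tag{4}$$

Its magnetization is $F=2\kappa U$. We first let the Zeeman energy be small and allow any $\theta$.

**Theorem 1.** *Fix $T>0$ and a solution $(\bar\xi,\bar\theta)$ of*

$$\frac{d\xi}{d\tau}=\frac{\sin\theta}{\sqrt2},\qquad \frac{d\theta}{d\tau}=-8e^{-2\sqrt2\xi}. \tag{5}$$

*Put $\varepsilon=\sqrt q$ and $X=\xi+\ln(1/q)/(2\sqrt2)$. Start the GPEs from (4) with $(\xi,\theta)=(\bar\xi,\bar\theta)(0)$. As $q\to0$, the solution follows $\phi_{X(t),\theta(t)}$ on $0\le t\le T/q$, and $(\xi,\theta)(t)-(\bar\xi,\bar\theta)(qt)\to0$ uniformly.*

The proof is in Appendix B. The scattering trajectories of (5) satisfy

$$\cos\theta+4e^{-2\sqrt2\xi}=\cos\theta_{\rm in},\qquad 0<\theta_{\rm in}<\pi .$$

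Here $\sin\theta_{\rm in}=V_{\rm in}/c_{\rm FDS}$, and $\theta_{\rm in}<\pi/2$ for a type-I pair. Since $d\theta/d\tau=-2(\cos\theta_{\rm in}-\cos\theta)$, the angle decreases monotonically from $2\pi-\theta_{\rm in}$ to $\theta_{\rm in}$.

The attraction therefore accelerates the two FDSs to the speed limit, where they become type II. Their mass is now negative, so the same attraction stops them at $\theta=\pi$ and drives them apart. They reach the speed limit again, return to type I, and leave at the incoming speed. The smallest separation is

$$2X_{\min}=\frac1{\sqrt2}\ln\frac{4}{q(1+\cos\theta_{\rm in})}+o(1). \tag{6}$$

This diverges as $q\to0$, so the kink structure is never destroyed.

Thus every fixed ratio $V_{\rm in}/c_{\rm FDS}>0$ gives reflection without annihilation once $q$ is small enough. By comparison, Ref. [9] found $V_c/c_{\rm FDS}\simeq0.846$ at $q=0.2$. Conversion of a single FDS by an external force was found in Ref. [7], and here the partner supplies the force. Position and angle play similar roles for interacting walls in ferromagnetic wires [14].

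We next fix $q$ and let the velocity be small.

**Theorem 2.** *Fix $q\in(0,1)$, $T>0$, and a solution $\bar\xi$ of*

$$\frac{d^2\xi}{d\tau^2}=\mp8qk_0\,e^{-4k_0\xi}. \tag{7}$$

*For type I take the upper sign, $k_0=a$ and $\theta$ near $0$. For type II take the lower sign, $k_0=b$ and $\theta$ near $\pi$. Put $X=\xi+\ln(1/\varepsilon)/(2k_0)$ and start from (4) with $(\xi,V/\varepsilon)=(\bar\xi,d\bar\xi/d\tau)(0)$. As $\varepsilon\to0$, the solution follows $\phi_{X(t),\theta(t)}$ on $0\le t\le T/\varepsilon$, and $(\xi,V/\varepsilon)(t)-(\bar\xi,d\bar\xi/d\tau)(\varepsilon t)\to0$ uniformly.*

This is also proved in Appendix B. For a type-I pair with binding energy $B=16a^3e^{-4aX_{\max}}$, Eq. (7) gives

$$e^{2a(X-X_{\max})}=\cos\big[(t-t_0)\sqrt{qB/a}\,\big].$$

As $B\to0$, the time spent within a distance $\Delta$ of the largest separation is therefore $[2+o(1)]\sqrt{a/(qB)}\arccos e^{-a\Delta}$. Letting $\Delta$ grow afterwards gives the flight time

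$$t_{\rm life}=\pi\sqrt{a/q}\;B^{-1/2}. \tag{8}$$

Suppose that a near-critical collision leaves such a pair, with $B\propto V_c-V_{\rm in}$. Then (8) gives the exponent $1/2$ in $V_c-V_{\rm in}$ for every $q$, in agreement with Ref. [9]. That supposition is the usual one for $\phi^4$ kinks [1], and we do not prove it.

## IV. Type-II and mixed pairs: reflection and the origin of spin-mass separation

For a slow type-II pair, Theorem 2 gives

$$e^{2bX}=\frac{2\sqrt q}{V_{\rm in}}\cosh[2bV_{\rm in}(t-t_0)].$$

The pair reflects at the separation $b^{-1}\ln(2\sqrt q/V_{\rm in})$. At small $q$, Theorem 1 with $\theta_{\rm in}>\pi/2$ extends reflection to every fraction of the speed limit.

Mixed pairs behave differently. For real fields at $\gamma=0$ the static GPEs decouple, which underlies the known exact single walls [6,8,15]. Consequently

$$\phi=(f,h),\qquad f=a\tanh a(x-x_1),\qquad h=b\tanh b(x-x_2) \tag{9}$$

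is an exact static solution for all $x_1,x_2$. It has a type-I core at $x_1$ and a type-II core at $x_2$, with

$$\begin{aligned} n&=1-a^2\,\mathrm{sech}^2a(x-x_1)-b^2\,\mathrm{sech}^2b(x-x_2),\\ F&=2ab\tanh a(x-x_1)\tanh b(x-x_2).\end{aligned} \tag{10}$$

There is no static force between the cores. This alone does not imply that they cross, because their masses have opposite signs and the mass matrix could degenerate during overlap. We therefore compute that matrix.

Let $s=x_1-x_2$ and $\sigma=f'h'>0$. Define two positive functions, both decaying exponentially in $|s|$:

$$I(s)=\int\sigma\,dx,\qquad J(s)=\frac1{q^2}\left[3\int\sigma f'\,dx+\frac1{\sqrt2}\iint\sigma(x)e^{-\sqrt2|x-y|}\sigma(y)\,dx\,dy\right].$$

Appendix C gives the mass matrix

$$\mathcal M=\begin{pmatrix}M_{\rm I}+J&-J-I/q\\-J-I/q&M_{\rm II}+J+2I/q\end{pmatrix}. \tag{11}$$

It also constructs the explicit profile $\phi_{\mathbf x,\nu}$ of a pair with positions $\mathbf x=(x_1,x_2)$ and small velocities $\nu=(\nu_1,\nu_2)$.

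**Theorem 3.** *Fix $q\in(0,1)$, $\gamma_0\in\mathbb R$, $T>0$, and a trajectory $\bar{\mathbf x}(\tau)$ of the Lagrangian*

$$\frac12\sum_{ij}\mathcal M_{ij}\frac{dx_i}{d\tau}\frac{dx_j}{d\tau}-2\gamma_0I(s). \tag{12}$$

*Let $\gamma=\varepsilon^2\gamma_0$ and start the GPEs from $\phi_{\mathbf x,\nu}$ with $(\mathbf x,\nu/\varepsilon)=(\bar{\mathbf x},d\bar{\mathbf x}/d\tau)(0)$. As $\varepsilon\to0$, the solution follows $\phi_{\mathbf x(t),\nu(t)}$ on $0\le t\le T/\varepsilon$, and $(\mathbf x,\nu/\varepsilon)(t)-(\bar{\mathbf x},d\bar{\mathbf x}/d\tau)(\varepsilon t)\to0$ uniformly.*

The proof is in Appendix D. To integrate (12), put $M_*=-M_{\rm I}-M_{\rm II}>0$. In the original time variable, the conserved momentum and energy are

$$P=(M_{\rm I}-I/q)\dot s-M_*\dot x_2,\qquad \tfrac12\mu(s)\dot s^2+2\gamma I(s)-\frac{P^2}{2M_*},$$

where the reduced mass is

$$\mu(s)=-\frac{\det\mathcal M}{M_*}=M_{\rm I}+J+\frac{(M_{\rm I}-I/q)^2}{M_*}>0 . \tag{13}$$

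Hence $\mathcal M$ never degenerates. At $\gamma=0$, incoming velocities $\pm V_{\rm in}$ give

$$\dot s=2V_{\rm in}\sqrt{\mu_\infty/\mu(s)},\qquad \mu_\infty=M_{\rm I}+M_{\rm I}^2/M_* .$$

The relative velocity is bounded away from zero. The cores cross and recover their incoming velocities, for every $q$.

Spin-mass separation now follows from (10). The shallow dip stays at $x_1$ and the deep dip stays at $x_2$, so the dips pass through each other. The magnetization always falls through zero at $\min(x_1,x_2)$ and rises through zero at $\max(x_1,x_2)$, so its kinks meet and rebound. The two solitons exchange their magnetic charges as they cross.

The same integrals locate the collision. Let $\bar M=M_{\rm I}+M_*/2$ and $x_m=(x_1+x_2)/2$. For the incoming asymptotes $x_{1,2}\simeq\pm V_{\rm in}t$ we have $P=2\bar MV_{\rm in}$. Solving for $dx_m/ds$ and integrating up to $s=0$ gives the collision center

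$$x_c=-\frac1{M_*}\int_{-\infty}^0\left[\frac Iq+\bar M\left(\sqrt{\frac{\mu}{\mu_\infty}}-1\right)\right]ds . \tag{14}$$

The integrand is positive, because (13) implies

$$\bar M^2\mu-\Big(\bar M-\frac Iq\Big)^2\mu_\infty=\bar M^2J+\frac{\bar MM_{\rm I}I}{q}+\frac{M_*I^2}{4q^2}>0 .$$

Thus $x_c<0$, on the side from which the type-I FDS arrives. Reference [9] observed a shift in this direction and attributed it to energy loss combined with the different dispersion relations. Equation (14) shows that a finite, velocity-independent shift remains in the elastic limit.

Finally, $I$ is the convolution of two even functions that decrease with $|x|$, so its maximum is $I(0)$. For $\gamma>0$, that is $|g_s|<g_n/2$, the barrier $2\gamma I$ sets a threshold

$$V_*=\sqrt{\gamma I(0)/\mu_\infty}. \tag{15}$$

As $\gamma\to0^+$ at fixed $V_{\rm in}/V_*$, the dips cross if $V_{\rm in}>V_*$. If $V_{\rm in}<V_*$ they reflect together with the kinks, and spin-mass separation is absent. For $\gamma\le0$ there is no barrier.

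## V. Conclusion

We have derived collision laws for all three FDS pairings from the GPEs. Spin-mass separation results from an exact family of force-free mixed pairs with positive reduced mass. The analysis also gives two predictions that can be tested: type-I pairs reflect at the distance (6) when the Zeeman energy is weak, and mixed pairs stop crossing below the velocity (15).

The theorems concern the sector $\psi_{+1}=\psi_{-1}$ and arbitrary finite intervals of slow time. Such intervals contain the approach, the collision and the separation, but not the limit $t\to\infty$. The value of $V_c$ at moderate $q$ and the decay of the breather found in Ref. [9] are not determined here.

## Appendix A: Three lemmas

Write $\langle y,z\rangle=\int y\cdot z\,dx$ and $\|w\|_*^2=\|w'\|^2+|w(x_1)|^2$. Then

$$|w(x)|\le C(1+|x-x_1|)^{1/2}\|w\|_* . \tag{A1}$$

A term of degree $j$ in $w$, integrated against an exponentially localized function, is therefore $O(\|w\|_*^j)$. Constants may depend on $T$ and the reference trajectory, but not on $\varepsilon$. Repeated indices $j$ are summed.

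Our initial data are smooth and approach ground states exponentially. The usual contraction argument solves (2) in $\psi(0)+H^2$. The conserved energy bounds $\|\psi'\|$ and $\sup|\psi|$, which makes the solution global. These bounds and $\sup|\rho|^2\le\|\rho\|\|\rho'\|$ show that $|u|^2$, $|v|^2$ and $W$ converge uniformly when $d\to0$. So does $F^2=4|u|^2|v|^2-4W^2$, and the sign of $F$ is fixed by (A1) and continuity.

Let $f=k\tanh k(x-x_1)$. Let $h$ be either another kink of this form at a bounded distance, or a positive constant. Define $e_1=(-f',0)$, $e_2=(0,-h')$, and

$$\mathcal Wy=fy_2-hy_1,\qquad Q(w)=\int\big[\tfrac12|w'|^2-f'|w_1|^2-h'|w_2|^2\big]dx,$$

$$Ly=\big(-\tfrac12y_1''-f'y_1-h\,\mathcal Wy,\ \ -\tfrac12y_2''-h'y_2+f\,\mathcal Wy\big).$$

The quadratic form of $L$ is $Q(y)+\|\mathcal Wy\|^2$.

**Lemma 1.** *Let $w=r+iy$ satisfy $\langle w_1,f'\rangle=\langle w_2,h'\rangle=\langle y_1,ff'\rangle=0$. Then $Q(w)\ge0$ and*

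$$\|w\|_*^2\le C\,Q(w)+C\int_{|x-x_1|<1}\big[(fr_1)^2+(hr_2)^2+(\mathcal Wy)^2\big]dx .$$

*Proof.* With $\lambda=f/k$, the $w_1$ part of $Q$ is

$$\frac k2\int_{-1}^1\big[(1-\lambda^2)|\partial_\lambda w_1|^2-2|w_1|^2\big]d\lambda .$$

Legendre polynomials diagonalize the integral, with eigenvalues $l(l+1)-2$. The first constraint removes $l=0$, and $l=1$ is $f$. Hence $w_1=c_1f+w_1^\perp$, where this part of $Q$ controls $\|w_1^\perp\|_*^2$. The third constraint gives $\mathrm{Im}\,c_1=0$. Likewise $w_2=c_2h+w_2^\perp$, which is immediate when $h$ is constant. The three local terms control $\mathrm{Re}\,c_1$, $\mathrm{Re}\,c_2$ and $\mathrm{Im}(c_2-c_1)$. ∎

**Lemma 2.** *Let $y$ be real, with $y',\mathcal Wy\in L^2$, and let $iy$ satisfy the constraints of Lemma 1. If $Ly$ is a linear combination of $e_1$ and $e_2$, then $y=0$.*

*Proof.* Pair the equation with $y$ times a cutoff on the scale $\Lambda$. By (A1), the term with the derivative of the cutoff is at most $C\|y'\|_{L^2(|x|>\Lambda)}\to0$. Thus $Q(y)+\|\mathcal Wy\|^2=0$, and Lemma 1 applies. ∎

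**Lemma 3.** *Let $\bar z(\tau)$, $0\le\tau\le T$, be an integral curve of a smooth vector field $A$ with a smooth first integral $H_0$. Let $z_\varepsilon$ be continuous curves with $z_\varepsilon(0)\to\bar z(0)$, stopped at $T$ or when $|z_\varepsilon-\bar z|$ first equals $1$. Suppose that functions $D_\varepsilon\ge0$ satisfy, uniformly up to that time,*

$$D_\varepsilon\le C\,[H_0(\bar z(0))-H_0(z_\varepsilon)]+o(1), \tag{A2}$$

$$z_\varepsilon(\tau_2)-z_\varepsilon(\tau_1)=\int_{\tau_1}^{\tau_2}[A(z_\varepsilon)+O(D_\varepsilon)]\,d\tau+o(1). \tag{A3}$$

*Then the curves reach $T$ for small $\varepsilon$, and $z_\varepsilon\to\bar z$ and $D_\varepsilon\to0$ uniformly.*

*Proof.* By (A2), $D_\varepsilon$ is bounded. By (A3), every sequence then has a subsequence on which the stopping times converge and the curves converge uniformly to a Lipschitz curve $z$. Put $D=H_0(\bar z(0))-H_0(z)\ge0$. Then $|dz/d\tau-A(z)|\le CD$ almost everywhere. Since $A\cdot\nabla H_0=0$, we get $|dD/d\tau|\le CD$. As $D(0)=0$, it follows that $D=0$ and $z=\bar z$. This also excludes early stopping. ∎

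## Appendix B: Pairs of equal type

We prove Theorems 1 and 2 together. In Theorem 1 take $z=(\xi,\theta)$, $\tau=qt$ and $k_0=1/\sqrt2$. In Theorem 2 take $z=(\xi,V/\varepsilon)$ and $\tau=\varepsilon t$. Up to the stopping time of Lemma 3,

$$V=O(\varepsilon),\qquad k-k_0=O(\varepsilon^2),\qquad e^{-4kX}=\varepsilon^2e^{-4k_0\xi}[1+o(1)].$$

The solution is even, so integrals here run over $x>0$, and $x_1=X$. The symbol $\tilde O$ allows additional powers of $\ln(1/\varepsilon)$.

**Decomposition.** Write $U=f+\delta$, with $f=k\tanh k(x-X)$ and $\delta=k-k\tanh k(x+X)=O(\varepsilon e^{-2kx})$. Let $\zeta=-\partial_XU=f'-\delta'$. It satisfies $\zeta'(0)=0$, $0<\zeta\le2f'$ and $\int\zeta=2k$. Set

$$\psi=e^{i\chi}e^{-i\theta S_x/2}\Psi,\qquad \Psi=(U+iV,\kappa)+w,\qquad w=r+iy,$$

and determine $X,\theta,\chi$ by

$$\langle r_1,\zeta\rangle=\langle y_1,\zeta\rangle=\langle y_1,ff'\rangle=0. \tag{B1}$$

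Equation (3) gives $\partial_\theta V=(\kappa^2-k^2)/(2\kappa)$. At $w=0$, the Jacobian of (B1) is therefore diagonal up to $o(1)$, with entries $\|f'\|^2$, $k^3/\kappa$ and $-\int f^2f'$. The parameters exist and are $C^1$ in time while $d$ is below a fixed small constant.

The spin rotation leaves $n$ unchanged and rotates the vector $\big((|u|^2-|v|^2)/2,\,W\big)$ through the angle $\theta$. Equations (1) and (2) thus keep their form for $\Psi$ if $i\partial_t$ is replaced by $i\partial_t-\dot\chi+\dot\theta S_x/2$, and $N_1,N_2,W$ are replaced by

$$\tilde N_1=|\Psi_1|^2-k^2-V^2,\qquad \tilde N_2=|\Psi_2|^2-\kappa^2,\qquad \tilde W=W[\Psi]+V\kappa .$$

We write $\tilde N_1=U^2-k^2+\rho_1$ and $\tilde N_2=\rho_2$, where

$$\rho_1=2Ur_1+2Vy_1+|w_1|^2,\qquad \rho_2=2\kappa r_2+|w_2|^2 .$$

Also $\tilde W=Uy_2-\kappa y_1-Vr_2+\mathrm{Im}(w_1^*w_2)$.

**Energy.** The static residual of $U$ is

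$$G=-\tfrac12U''+(U^2-k^2)U=-3f'\delta+3(f+k)\delta^2 .$$

Both $G$ and $\partial_XG$ are $O(\varepsilon^2)$ and decay exponentially beyond $X$. Since $U'-k^2+U^2=2\delta(f-k+\delta)$, the half-line energy at $w=0$ is

$$\big[k^2U-\tfrac13U^3\big]_0^\infty+2\int\delta^2(f-k+\delta)^2dx .$$

Up to $o(\varepsilon^2)$, the first term is $\frac43k^3-16k^3e^{-4kX}$ and the second is $8k^3e^{-4kX}$.

Now expand (1) in $w$, keeping $\rho$ and $\tilde W$ intact. The linear terms are $2\langle G,r_1\rangle+2V\langle U^2-k^2,y_1\rangle$. They are $\tilde O(\varepsilon^2d)$ by (B1) and $U^2-k^2=-\zeta+O(\delta)$. Hence, with $h=\kappa$ in $Q$,

$$\tfrac12E=\tfrac43k^3-8k^3e^{-4kX}+\mathcal E+o(\varepsilon^2)+\tilde O(\varepsilon^2d+\varepsilon d^2),$$

$$\mathcal E=Q(w)+\tfrac12\|\rho\|^2+\|\tilde W\|^2 .$$

Extend $w$ by a constant to $x<0$. Subtracting from $w_1$ a combination of $1$ and $f$ of size $\tilde O(\varepsilon d)$ enforces the constraints of Lemma 1. These steps change $Q$ by $\tilde O(\varepsilon d^2)$. Near $X$, the triple $(2fr_1,2\kappa r_2,\mathcal Wy)$ differs from $(\rho_1,\rho_2,\tilde W)$ by $O(\varepsilon d+d^2)$. Lemma 1 therefore gives $d^2\le C\mathcal E$ for small $d$ and $\varepsilon$.

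Energy conservation now yields (A2), with $D_\varepsilon=d^2/\varepsilon^2$ and

$$H_0=-\frac{\cos\theta+4e^{-2\sqrt2\xi}}{\sqrt2}\qquad\text{or}\qquad H_0=\frac{M_{\rm I,II}}2\Big(\frac V\varepsilon\Big)^2-8k_0^3e^{-4k_0\xi}.$$

These are first integrals of (5) and (7), respectively. In particular $d=O(\varepsilon)$, so by continuity the decomposition persists up to the stopping time. Differentiating (B1) gives $|\dot X|+|\dot\theta|+|\dot\chi|=O(\varepsilon)$.

**The angle.** The real part of the $\Psi_1$ equation is

$$-\dot V-\partial_ty_1-\dot\chi(U+r_1)+\tfrac12\dot\theta(\kappa+r_2)=G+L_+r_1+2VUy_1+O(|w|^2+|w|^3),$$

where $L_+=-\frac12\partial_x^2+3U^2-k^2$. Pair it with $\zeta$ and use (B1) together with

$$L_+\zeta=-\partial_XG,\qquad U\zeta=ff'+O(\delta),\qquad \partial_X\zeta=2ff'+O(\delta),$$

$$\langle U,\zeta\rangle=\delta(0)^2+2\langle f',\delta\rangle=\tilde O(\varepsilon^2).$$

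In particular, $-\langle\partial_ty_1,\zeta\rangle=\langle y_1,\partial_t\zeta\rangle=O(|\dot\theta|d)+o(\varepsilon^2)$. We obtain

$$\dot\theta\,[k^3/\kappa+O(d)]=\langle G,\zeta\rangle+O(d^2)+o(\varepsilon^2).$$

Up to $o(\varepsilon^2)$,

$$\langle G,\zeta\rangle=-6ke^{-4kX}\int_{\mathbb R}f'^2e^{-2k(x-X)}dx=-16k^4e^{-4kX}.$$

Therefore

$$\dot\theta=-16ab\,e^{-4kX}+O(d^2)+o(\varepsilon^2). \tag{B2}$$

This is the second component of (A3) for Theorem 1. Multiplying by $\partial_\theta V$ gives it for Theorem 2.

**The position in Theorem 2.** The parameters $z$ are uniformly Lipschitz in $\tau$. In the coordinate $x-X$, take a subsequence on which $y/\varepsilon$, $\tilde W/\varepsilon$ and $(\dot X-V)/\varepsilon$ converge weakly. Call the first and last limits $\bar y$ and $c$. The second is then $\mathcal W\bar y$, so $\bar y',\mathcal W\bar y\in L^2$ for almost every $\tau$.

Divide the imaginary parts of the equations by $\varepsilon$. The term $\partial_tr/\varepsilon$ becomes $(\varepsilon\partial_\tau-\dot X\partial_x)(r/\varepsilon)$ and tends to zero as a distribution. Products of two $O(\varepsilon)$ quantities also drop out, leaving $L\bar y=ce_1$. Lemma 2 gives $\bar y=0$ and $c=0$. Thus $\int(\dot X-V)\,dt=o(1)$ on every subinterval, uniformly by equicontinuity. This is the first component of (A3).

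**The position in Theorem 1.** Here $V=O(\varepsilon^2)$, so we locate the wall by counting reversed spins. Let $m=(u-v)/\sqrt2$. The GPEs give

$$\partial_t|m|^2+\partial_x\mathrm{Im}(m^*m')=qW,\qquad W=\tilde W\cos\theta-\tfrac12(\tilde N_1-\tilde N_2)\sin\theta .$$

Take a fixed cutoff $\omega$ that falls from $1$ to $0$ on $K=[3X(0),3X(0)+1]$. Since $|m|^2=|\Psi_1-\Psi_2|^2/2$, estimate (A1) and the Cauchy-Schwarz inequality give

$$\int\omega|m|^2=\tfrac12\int(f-k)^2+o(1)=X-\frac1{\sqrt2}+o(1),\qquad \int\omega W=\frac{\sin\theta}{\sqrt2}+o(1).$$

On $K$, both $U-k$ and $U'$ are $O(q)$, and $|\Psi_1+\Psi_2|^2=2+o(1)$. The identity

$$|\Psi_1-\Psi_2|^2|\Psi_1+\Psi_2|^2=(|\Psi_1|^2-|\Psi_2|^2)^2+4W[\Psi]^2$$

then gives $\|m\|_{L^2(K)}\le C(d+q)$. The same bound holds for $m'$. The flux through $K$ is thus $O(d^2+q^2)$, and

$$\frac d{dt}\int\omega|m|^2=\frac{q\sin\theta}{\sqrt2}+O(d^2)+o(q).$$

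Integration gives the first component of (A3). Lemma 3 completes both proofs. ∎

## Appendix C: Mass matrix of the mixed pair

Take $f,h$ from (9), so that $e_j=\partial\phi/\partial x_j$. To first order in the velocities, the field $\phi+iy$ solves (2) at $\gamma=0$ if $Ly=\nu_je_j$. We solve $LY_j=e_j$ and define $\mathcal M_{ij}=2\langle e_i,Y_j\rangle$.

The identities below follow from $f'=a^2-f^2$, $h'=b^2-h^2$, $a^2+b^2=1$ and $b^2-a^2=q$. First,

$$L\phi=0,\qquad L(a^2,fh)=(qf'-\sigma,\,-\sigma),\qquad L(fh,b^2)=(-\sigma,\,-qh'-\sigma). \tag{C1}$$

It remains to invert $L$ on $(\sigma,\sigma)$. The vectors

$$\alpha=(-fh-b^2,\ fh+a^2),\qquad \beta=(b^2f+h/2,\ -a^2h-f/2)$$

satisfy $L\alpha=\alpha+2\beta'$ and $L\beta=\beta+\alpha'$. Define

$$R(x)=\frac1{2\sqrt2}\int e^{-\sqrt2|x-y|}\sigma(y)\,dy,\qquad \Theta(x)=\int_{-\infty}^x\sigma\,dy,$$

$$\eta=(R\alpha+R'\beta)+\tfrac q2\Theta\phi+\tfrac12(-\sigma,\sigma).$$

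Using $R''=2R-\sigma$ and $\sigma'=-2(f+h)\sigma$, we find

$$L(R\alpha+R'\beta)=\sigma[\alpha/2+\beta'-(f+h)\beta],\qquad L(\Theta\phi)=\sigma[(f+h)\phi-\phi'].$$

The three terms of $\eta$ then give

$$\begin{aligned}(L\eta)_1/\sigma={}&[-fh-h^2+b^2(a^2-2f^2-fh)]+\tfrac q2[2f^2+fh-a^2]\\&+\tfrac12[2f^2+3fh+2h^2-b^2]=-\tfrac q2 .\end{aligned}$$

Exchanging the components, together with $f\leftrightarrow h$ and $a\leftrightarrow b$, reverses the signs of $q$ and $\eta$. Hence $L\eta=-\frac q2(\sigma,\sigma)$. By (C1),

$$Y_1=-\frac{(a^2,fh)}q+\frac{2\eta}{q^2},\qquad Y_2=\frac{(fh,b^2)}q-\frac{2\eta}{q^2}. \tag{C2}$$

These functions and their parameter derivatives approach multiples of $\phi$ exponentially as $x\to\pm\infty$. Integration by parts thus produces no boundary terms, and $\mathcal M$ is symmetric.

With $ff'=-f''/2$,

$$\begin{aligned}\int f'\eta_1&=\int\Big[\tfrac12(Rf')'h-b^2\big(Rf'+\tfrac12R'f''\big)-\tfrac q4\Theta f''-\tfrac12\sigma f'\Big]\\&=-\tfrac12\int R\sigma-\tfrac34\int\sigma f'=-\frac{q^2J}4 .\end{aligned}$$

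Since $\int ff'h=I/2$, this gives $\mathcal M_{11}=M_{\rm I}+J$ and $\mathcal M_{12}=-J-I/q$. The function $\eta$ cancels in $Y_1+Y_2$, so $\mathcal M_{21}+\mathcal M_{22}=M_{\rm II}+I/q$. This proves (11).

Adding a multiple of $\phi$ to $Y_j$ does not change $\mathcal M$, because $\langle\phi,e_i\rangle=0$. From now on we choose that multiple so that $\langle(Y_j)_1,ff'\rangle=0$. Let $\nu_jY_j$ approach $c_\pm\phi$ at $\pm\infty$, and let $c(x)$ interpolate from $c_-$ to $c_+$ by a fixed smooth step on $[-1,1]$. The moving pair is

$$\phi_{\mathbf x,\nu}=\frac{\phi+i\nu_jY_j}{\sqrt{1+c(x)^2}}. \tag{C3}$$

The denominator restores the background density, so the energy is finite.

## Appendix D: Dynamics of the mixed pair

We prove Theorem 3. Here $\partial_i=\partial/\partial x_i$, and $i$ is not summed.

**Decomposition.** Write $\psi=e^{i\chi}(\phi+w)$ with $w=r+iy$, and impose

$$\langle r,e_1\rangle=\langle r,e_2\rangle=\langle y_1,ff'\rangle=0 .$$

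At $w=0$ the Jacobian in $(x_1,x_2,\chi)$ is diagonal and invertible. The decomposition therefore exists while the distance $d$ to $e^{i\chi}\phi$ is small. Define

$$p_i=2\langle y,e_i\rangle,\qquad \nu=\mathcal M^{-1}p,\qquad y_0=\nu_jY_j,\qquad \tilde y=y-y_0 .$$

The inverse exists by (13). The field $\tilde w=r+i\tilde y$ satisfies the constraints of Lemma 1. Put $\rho=(|u|^2-f^2,\,|v|^2-h^2)$, $\tilde W=W-\mathcal Wy_0$, and

$$\tilde d^2=\|\tilde w\|_*^2+\|\rho\|^2+2\|\tilde W\|^2 .$$

We apply Lemma 3 with $z=(\mathbf x,\hat p)$, $\hat p=p/\varepsilon$, $D_\varepsilon=\tilde d^2/\varepsilon^2$, and the Hamiltonian of (12),

$$H_0=\tfrac12\hat p\cdot\mathcal M^{-1}\hat p+2\gamma_0I .$$

**Energy.** Let $E_0=\frac43(a^3+b^3)$. Since $N_1=\rho_1-f'$ and $N_2=\rho_2-h'$,

$$E-E_0=Q(w)+\tfrac12\|\rho\|^2+\|W\|^2+2\gamma I+O(\varepsilon^2d).$$

Insert $y=y_0+\tilde y$ and use $\tilde W=\mathcal W\tilde y+\mathrm{Im}(w_1^*w_2)$. The bilinear cross term is $2\langle Ly_0,\tilde y\rangle=0$, and $\mathcal Wy_0$ is exponentially localized. Hence

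$$E-E_0=\varepsilon^2H_0+\mathcal E+O(d^3+\varepsilon^2d),\qquad \mathcal E=Q(\tilde w)+\tfrac12\|\rho\|^2+\|\tilde W\|^2 .$$

Lemma 1 gives $\tilde d^2\le C(\mathcal E+d^4)$. Also $d\le\tilde d+C|p|$, and the data (C3) have $\tilde d(0)=O(\varepsilon^2)$. Energy conservation and continuity give $d=O(\varepsilon)$ up to the stopping time, and then (A2). Differentiating the constraints gives $|\dot{\mathbf x}|+|\dot\chi|=O(\varepsilon)$.

**Equations for the parameters.** The imaginary part of (2) is

$$\dot x_je_j+\partial_tr-\dot\chi y=Ly+O(|w|^2+|w|^3+\varepsilon^2|w|). \tag{D1}$$

Pairing with $e_i$ and using $\langle\partial_tr,e_i\rangle=-\dot x_i\langle r,\partial_ie_i\rangle$ gives

$$\dot x_i=\nu_i+\langle\tilde y,Le_i\rangle/\|e_i\|^2+O(\varepsilon^2). \tag{D2}$$

The real part of the $u$ equation is

$$-\partial_ty_1-\dot\chi(f+r_1)=\big(-\tfrac12\partial_x^2+3f^2-a^2\big)r_1+3fr_1^2+fy_1^2+y_2\mathcal Wy-2\gamma h'f+O(|w|^3+\varepsilon^2|w|).$$

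The $v$ equation follows by exchanging the components. Pair these equations with $e_i$. The terms with $\dot\chi$ and the term linear in $r$ vanish exactly, which leaves

$$\dot p_i=2\dot x_i\langle y,\partial_ie_i\rangle-\langle y,(\partial_iL)y\rangle-2\gamma\,\partial_iI+O(\tilde d^2+\varepsilon^3).$$

Differentiating $Ly_0=\nu_je_j$ at fixed $\nu$ shows that

$$\tfrac12\nu\cdot(\partial_i\mathcal M)\nu=2\nu_i\langle y_0,\partial_ie_i\rangle-\langle y_0,(\partial_iL)y_0\rangle .$$

Together with (D2), this gives

$$\frac{d\hat p_i}{d\tau}=-\partial_iH_0+\langle\ell_i(z),\tilde y/\varepsilon\rangle+O(D_\varepsilon+\varepsilon), \tag{D3}$$

where $\ell_i(z)$ is exponentially localized in $x$ and continuous in $z$.

**The limit.** By (D2) and (D3), $z$ is uniformly Lipschitz in $\tau$. Take a subsequence on which $z$ converges uniformly and $\tilde y/\varepsilon$ converges weakly to some $\bar y$. The bound $\tilde d=O(\varepsilon)$ implies $\bar y',\mathcal W\bar y\in L^2$ for almost every $\tau$, and the constraints pass to the limit.

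Divide (D1) by $\varepsilon$. The term $\partial_tr/\varepsilon=\partial_\tau r$ tends to zero as a distribution, so $L\bar y$ is a combination of $e_1$ and $e_2$. Lemma 2 gives $\bar y=0$. The terms linear in $\tilde y$ in (D2) and (D3) therefore contribute $o(1)$ to increments of $z$, uniformly by equicontinuity. This is (A3) for the Hamiltonian vector field of $H_0$.

Lemma 3 now gives convergence of $z$ and $\tilde d=o(\varepsilon)$. The distance from $\psi$ to $e^{i\chi}\phi_{\mathbf x,\nu}$ is $\tilde d+O(\varepsilon^2)$, which proves the theorem. ∎
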